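\documentclass[prd,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{slashed}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sP}{\slashed{P}}
\newcommand{\ud}{\mathrm{d}}

\begin{document}

\title{Divergence of the heavy-baryon expansion at the physical pion mass
from crossed pion loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At one loop, the heavy-baryon expansion of static nucleon properties converges
for pion masses up to twice the nucleon mass $M$. Here its radius of convergence
is bounded at higher loop order $L$. In two-flavor chiral perturbation theory with
$m_u\neq m_d$ and generic low-energy constants, the radius for the complete
$L$-loop contribution to the proton mass, magnetic moment, or magnetic
polarizability is at most $M/7$ for every $L\geq 6$. This is below the physical
pion mass. The radius falls faster than $1/L$, and for an explicit family of
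graphs it is asymptotically at most $8M/L^2$. The cause is the unphysical
singularity of the one-loop self-energy at $s=0$, which crossed pion loops carry
toward threshold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The quark-mass dependence of nucleon properties is computed in chiral
perturbation theory ($\chi$PT) \cite{Weinberg} in two ways. The covariant
version, B$\chi$PT \cite{GSS}, keeps the full dependence of each loop on
$\mu=m/M$, the ratio of the pion and nucleon masses. The heavy-baryon version,
HB$\chi$PT \cite{JM}, expands in it. The two can agree only where this expansion
converges.

Hall and Pascalutsa \cite{HP} compared them at one loop by means of a dispersion
relation in $m^2$ \cite{LPV}. For the mass, the anomalous magnetic moment (AMM),
and the magnetic polarizability, whose loops start at $m^3$, $m$, and $1/m$, they
found $1/M$ corrections of increasing size. They conjectured that this power
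index decides where the expansion fails, and left the origin of the failure open.
At one loop the difficulty is only one of speed, since all three series converge
for $m<2M$.

One-loop convergence domains are also known at nonzero momenta \cite{BL} and with
baryon mass splittings \cite{Lutz}. Beyond one loop, convergence has been judged
from the first few terms of two-loop results \cite{MB,SDGS,Chen,Liang}, from a
resummed chain of graphs \cite{DGS}, and from leading logarithms at their lowest
chiral order \cite{BV}. These studies do not determine how the radius of
convergence depends on the number of loops.

That question is addressed here. The expansion of the $L$-loop part of a static
quantity $f$ reads
\begin{equation}\label{exp}
f^{(L)}=\sum_{l=0}^{L} f_l(\mu)\,\log^l m ,
\end{equation}
where each $f_l$ is a power series, up to an overall power of $m$. Let $\rho_L$
be the radius of convergence, in $m$, of $f_L$. Cancellations between different
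logarithms cannot repair a divergence of $f_L$. If the terms of Eq.~(\ref{exp}),
ordered in $\mu$, were bounded at $L+1$ values of $m>\rho_L$, interpolation in
$\log m$ would give $f_L$ a larger radius. Three bounds will be derived.
\begin{enumerate}
\item For $m_u\neq m_d$ and generic low-energy constants (LECs), in the sense
specified in Sec.~\ref{sec:full}, the complete $L$-loop mass, AMM, and magnetic
polarizability of the proton obey
\begin{equation}\label{res1}
\rho_L\leq\frac{M}{n+\sqrt{2n^2-2}},\qquad n=L-3\geq2 .
\end{equation}
For $M=939$ MeV the right-hand side is $211$, $134$, and $99$ MeV at $L=5,6,7$.
\item For the same quantities,
\begin{equation}\label{res2}
\lim_{L\to\infty}L\rho_L=0 .
\end{equation}
\item For each $L\geq13$ there is an $L$-loop self-energy graph with
\begin{equation}\label{res3}
\rho_L<\frac{8M}{(L+1)^2-169}.
\end{equation}
For even $L$ all its vertices come from the isospin-symmetric $c_1$ term.
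\end{enumerate}

Several ingredients are known. Leading logarithms follow from iterated one-loop
divergences \cite{Weinberg,BC}, and in massless theories they obey recursions
based on unitarity and crossing \cite{KPV}. The soft part of the one-loop
self-energy is singular at $s=0$ \cite{BL}, which is a second-type singularity
\cite{FLNP}. Iterated unitarity makes singularities accumulate on unphysical
sheets \cite{FK,Mizera}. The new step is to show that singularities of this kind
survive in $f_L$ for massive pions, and to locate them.

Section~\ref{sec:log} expresses $f_L$ as a residue. Section~\ref{sec:cross}
follows the singularity through repeated crossings, and Sec.~\ref{sec:bundle}
converts it into a singularity in $m$. The sum over graphs is treated in
Sec.~\ref{sec:full}, and Sec.~\ref{sec:conc} concludes. Two Appendices contain
the required inequalities and an analyticity argument for general graphs.

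\section{From the loop integral to its leading logarithm}
\label{sec:log}

Consider a self-energy graph with constant vertices, in which each of the $L$
pion lines begins and ends on the nucleon line. Couplings and isospin factors are
omitted, and the nucleon propagator is $S(P)=(\sP+M)/(M^2-P^2)$. Take $p=Mv$ and
expand the integrand in $1/M$. The nucleon poles then lie on one side of each
energy contour, so the pions can be put on shell:
\begin{equation}\label{soft}
I=\int\prod_{i=1}^L\frac{\ud^{d-1}k_i}{(2\pi)^{d-1}2\omega_i}\;
\bar u\prod_j S(p-K_j)\,u ,\qquad d=4-2\epsilon .
\end{equation}
Here $K_j$ is the total momentum of the pions that pass over the $j$th
propagator. After angular averaging, each order in $1/M$ is a polynomial in the
energies $\omega_i$, divided by powers of sums of them, with weight
$\prod_i(\omega_i^2-m^2)^{1/2-\epsilon}$.

In the sector $\omega_1>\dots>\omega_L>\omega_{L+1}\equiv m$, set
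$y_i=\omega_{i+1}/\omega_i$. Apart from integer powers and a factor with a Taylor
expansion at each $y_i=0$, the integrand is $\prod_i y_i^{2i\epsilon}$. Each
$y_i$ thus gives at most a pole $1/(2i\epsilon)$. The leading pole of $I$ is
$\Lambda/(8\pi^2\epsilon)^L$, where $\Lambda$ is the coefficient of
$1/(\omega_1\cdots\omega_L)$ in the expansion for strongly ordered energies,
averaged over the $L!$ orderings.

At a given order in $\mu$, the renormalized graph is the finite limit of
$\sum_{r=0}^La_r(\epsilon)\,m^{-2r\epsilon}$, with $r$ the number of soft loops.
This is so in HB$\chi$PT and, by the expansion by regions \cite{BS,SDGS}, in
B$\chi$PT. Only Eq.~(\ref{soft}) contributes to $a_L$. Applying
$\prod_{r<L}(\partial/\partial\log m+2r\epsilon)$ and letting $\epsilon\to0$
gives
\begin{equation}
f_L=(-4\pi^2)^{-L}\Lambda .
\end{equation}
It is therefore enough to find a singularity of $\Lambda(\mu)$.

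For a single pion the coefficient is extracted by
\begin{equation}
\cR_k[X]=\oint\frac{\ud\omega}{2\pi i}\sqrt{\omega^2-m^2}\,\langle X\rangle ,
\end{equation}
where the brackets average over directions. Being the coefficient of a
logarithmic divergence, $\cR_k$ is Lorentz invariant. The segment $[-m,m]$
contributes $\cC_k[X]$, equal to $-m^2/2$ times the uniform average of $X$ over
the three-sphere $k=m(\cos\chi,\,i\hat n\sin\chi)$. If the contour also encloses
a nucleon pole, then for regular $X$
\begin{equation}\label{pole}
\cR_k[X\,S(P-k)]=\cC_k[X\,S(P-k)]+\frac{q}{2W}\big\langle X\,(\sP_1+M)\big\rangle .
\end{equation}
Here $s=W^2=P^2$, and $P_1=P-k$ is on shell. In the rest frame of $P$ its energy
is $E=(s+M^2-m^2)/2W$, and $q^2=E^2-M^2$. Each term has the \emph{threshold cut}
$(M-m)^2\leq s\leq(M+m)^2$, outside which $q$ has the sign of $s-M^2$. For $X=1$
the sum is
\begin{equation}\label{one}
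\cR_k[S(P-k)]=\frac{M(s-M^2+m^2)}{4s}
+\sP\left[\frac{s^2-(M^2-m^2)^2}{8s^2}+\frac{m^2}{4s}\right].
\end{equation}
As a check, the pseudovector loop has the on-shell integrand
$(3g_A^2/4f_\pi^2)(4M^2\gamma_5S\gamma_5-2M)$. Equation~(\ref{one}) and
$\cR_k[1]=-m^2/2$ give $f_1=-3g_A^2m^4/(32\pi^2f_\pi^2M)$, in agreement with
Ref.~\cite{HP}.

An off-shell subgraph has one more scale to be ordered, the virtuality
$\Delta=P^2-M^2$. Give each pion an independent label $\lambda_i$, uniform in
$[0,1]$, and give $\Delta$ a fixed label $\lambda$. A larger label means a harder
scale. The residue, averaged over the $\lambda_i$, is a Laurent series
\begin{equation}\label{split}
T(P;\lambda)=H(P;\lambda)+\sum_{l\geq1}\frac{t_l(\lambda)}{\Delta^l},
\qquad H=h_1(s)+h_2(s)\sP .
\end{equation}
The part $H$ is regular at $\Delta=0$, and each $t_l$ is a combination of $1$ and
$\sP$ with $s$-independent coefficients. Suppose that outer pions $a,b,\dots$
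pass over such a subgraph, and let $P$ and $\lambda$ now refer to the larger
graph. Three rules apply.
\begin{enumerate}
\item[(i)] The subgraph enters as
$T(P-a-b-\dots;\max(\lambda,\lambda_a,\lambda_b,\dots))$. Each of its
denominators contains all the outer scales, so only the hardest of them affects
how it is expanded.
\item[(ii)] If all outer pions are softer than $\Delta$, negative powers produce
only negative powers. Indeed, every term of the expansion in $a,b,\dots$ has
poles only at $\Delta=0$ and vanishes at large $P$, faster at each successive
order. The new $t_l$ are finite combinations of the old ones, with polynomial
coefficients.
\item[(iii)] If $a$ is the hardest outer scale, only finitely many $t_l$ survive
$\cR_a$, by power counting. The denominators are linear in $a$. A power of a
single denominator $(P'-a)^2-M^2$ yields a polynomial divided by a power of
$P'^2$, as in Eq.~(\ref{one}). Two denominators, with $P'=P$ and $P-b$, are first
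combined into one with $P'=P-yb$, $0\leq y\leq1$.
\end{enumerate}
For small momenta and masses all residues can be taken on small contours. The
formal series therefore converge there, and the integrals used below are their
analytic continuations.

\section{Introducing a crossing: singularities move toward threshold}
\label{sec:cross}

Let $G_1$ be the one-loop graph. To obtain $G_{j+1}$, attach a nucleon propagator
and a new vertex to each end of $G_j$. Join the new first vertex to the last
vertex of $G_j$ by a pion $a$, and the first vertex of $G_j$ to the new last
vertex by a pion $b$. Then $G_j$ has $2j-1$ loops, and
\begin{align}
T_1&=(1-\lambda)\,\cR_k[S(P-k)]+\lambda\,\cC_k[S(P-k)],\label{T1}\\
T_{j+1}&=\int_0^1\!\ud\lambda_a\int_0^1\!\ud\lambda_b\,\cR_a\cR_b
\big[S(P-b)\,T_j\big(P-a-b;\max(\lambda,\lambda_a,\lambda_b)\big)\,S(P-a)\big].
\label{rec}
\end{align}
The second term of $T_1$ has only negative powers, by rule (ii). Hence $H_1$ is
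$(1-\lambda)$ times Eq.~(\ref{one}), and its only singularity is the pole at
$s=0$.

\subsection{The term with two nucleon poles}

Insert $H_j$ in Eq.~(\ref{rec}). Each of $a$ and $b$ then appears in only one
explicit denominator, so Eq.~(\ref{pole}) applies to each separately. The pole
term is present when the pion is harder than $\Delta$. Taking both poles gives
\begin{equation}\label{U}
U=\Big(\frac{q}{2W}\Big)^2
\big\langle(\sP_3+M)\,H_j(P_2)\,(\sP_1+M)\big\rangle
=\frac1{16s}\int_{A(s)}^{B(s)}\!\ud u\;K(s,u).
\end{equation}
Here $P_2=P_1+P_3-P$, and $K$ is the bracketed matrix averaged at fixed
$u=P_2^2$. The variable $u$ is linear in the cosine of the angle between
$\vec P_1$ and $\vec P_3$. Its limits are those of forward and backward $\pi N$
scattering,
\begin{equation}
A(s)=2M^2+2m^2-s,\qquad B(s)=(M^2-m^2)^2/s .
\end{equation}
The kernel is linear in $h_1(u)$ and $h_2(u)$, with coefficients that are
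polynomial in $u$ and regular for $s\neq0$. At the two limits $P_3$ equals $P_1$
or its parity image, and with $\gamma^0=\sP/W$,
\begin{subequations}\label{K}
\begin{align}
K(s,A(s))&=\big[2Mh_1+(u+M^2-m^2)h_2\big]\,(M+E\gamma^0),\\
K(s,B(s))&=\big[2Eh_1+2M\sqrt u\,h_2\big]\,(E+M\gamma^0).
\end{align}
\end{subequations}

The two maps simplify in the variable $z$ defined by $s=M^2(1+\mu^2+2\mu z)$.
Writing $z=\coth\theta$, they are $\theta\to-\theta$ and
$\theta\to-\theta-2\,\mathrm{artanh}\,\mu$. Define
\begin{equation}
\zeta_j=\coth(j\,\mathrm{artanh}\,\mu),\qquad
z_j=\begin{cases}-\zeta_{j+1},& j\text{ odd},\\ \zeta_j,& j\text{ even},\end{cases}
\end{equation}
and let $D_j$ be the open disk with diameter $(-\zeta_{j+1},\zeta_j)$. The points
$z_1$ and $z_2$ are $s=0$ and $s=2M^2+2m^2$. For $m\to0$ the sequence is
$s/M^2=0,2,\frac12,\frac32,\frac23,\dots$, which approaches threshold.

The images of $D_{j+1}$ under $A$ and $B$ are the disks with diameters
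$(-\zeta_{j+1},\zeta_{j+2})$ and $(-\zeta_{j+3},\zeta_j)$. Both lie in $D_j$, and
hence so does the integration segment in Eq.~(\ref{U}). At $z=z_{j+1}$ exactly
one end of the segment reaches the boundary of $D_j$, and it does so at $z_j$.
This end is $A(s)$ for odd $j$ and $B(s)$ for even $j$.

\subsection{The remaining terms}

Fix integers $\nu$ and $n$ with
\begin{equation}\label{adm}
\nu=1,\ n\geq2,\qquad\text{or}\qquad \nu\geq2,\ n\geq4\nu+6 .
\end{equation}
Let $\mu_*$ be the root of
\begin{equation}\label{mustar}
\zeta_{2\nu}=n+\tfrac12(n^2-1)\mu .
\end{equation}
It is unique and satisfies $\mu_*<1/(2\nu n)$ (Appendix~\ref{app:ineq}). The
following hold for $0<\mu\leq\mu_*$ and $j\leq2\nu$, with analytic dependence on
$\mu$.
\begin{enumerate}
\item[(a)] $H_j$ is holomorphic in $D_j$, and the $t_l$ are regular in $\mu$.
\item[(b)] Near $z_j$ one has $H_j=H'/\xi^2+H''\log\xi$, with $H',H''$
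holomorphic and $\xi=\pm(z-z_j)$ positive inside $D_j$. The leading nonanalytic
term is a nonzero multiple of
\[
(1-\lambda)^{2j-1}\,(\alpha_1+\alpha_2\sP)\,\phi_j(\xi),
\]
where $\alpha_1,\alpha_2\geq0$ are not both zero, $\phi_1=\xi^{-2}$,
$\phi_2=\xi^{-1}$, and $\phi_j=\xi^{j-3}\log\xi$ for $j\geq3$. For even $j$ the
matrix is proportional to $M+E\gamma^0$.
\end{enumerate}
For $j=1$ both are read off from Eq.~(\ref{one}). Assume them for some $j<2\nu$.

The term $U$ is then holomorphic in $D_{j+1}$. It has an endpoint singularity at
$z_{j+1}$, where $\phi_j$ integrates to a multiple of $\phi_{j+1}$. By
Eq.~(\ref{K}) its coefficient is nonzero and has the stated form. The integral of
$[1-\max(\lambda_a,\lambda_b)]^{2j-1}$ over $\lambda_a,\lambda_b>\lambda$ is a
positive multiple of $(1-\lambda)^{2j+1}$.

No other term in Eq.~(\ref{rec}) can cancel this singularity. On the
\emph{closed} disk $\bar D_{j+1}$, Appendix~\ref{app:ineq} gives
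$\mathrm{Re}\,s>0$, $|W|>2m$, and the inclusions needed in the following list.
\begin{enumerate}
\item With one pole and one sphere, $H_j$ is evaluated at $|z|<2$, inside $D_j$.
\item With two spheres, it is evaluated inside $D_j$ if $j\geq2$. If $j=1$, its
argument obeys $|u|\geq(|W|-2m)^2>0$ and avoids the pole.
\item The negative powers in $T_j$ give either negative powers, by rule (ii), or
finitely many terms with denominators $(P-yb)^2$, by rule (iii), and likewise
with $a\leftrightarrow b$. Equation~(\ref{pole}) is then applied to $b$. On the
sphere, $|(P-yb)^2|\geq(|W|-m)^2>0$. At the pole,
$(P-yb)^2=(1-y)s+yM^2-y(1-y)m^2$ has a positive real part.
\end{enumerate}
Apart from the purely negative powers, all these terms are holomorphic on
$\bar D_{j+1}$ outside the threshold cut $-1\leq z\leq1$. A Cauchy integral around
that cut splits them as in Eq.~(\ref{split}). The regular part is holomorphic on
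$\bar D_{j+1}$, and the $t_l$ are contour integrals analytic in $\mu$. This
proves (a) and (b) for $j+1$.

\section{Closing the graph: a bundle of pions}
\label{sec:bundle}

Now join the two end vertices of $G_{2\nu}$ by $n$ further pions, of total
momentum $Q$, and put the external nucleon on shell. The graph has $L=4\nu-1+n$
loops. Its inner vertices have two pion legs each. Its end vertices have $n+1$,
and carry $\Gamma=1$ for odd $n$ or $\Gamma=i\gamma_5$ for even $n$. For odd $n$
all of them are contained in $c_1\langle\chi_+\rangle\bar NN$.

By rule (i) the new residues act on $T_{2\nu}(p-Q;\max_i\lambda_i)$. On the
negative powers, the hardest pion leaves a function that is singular only at
$P'^2=0$, where $P'$ is $p$ minus the other bundle momenta. The others are then
averaged over their spheres, on which $P'^2\geq(M-nm)^2>0$. These terms are
analytic for $\mu\leq\mu_*$. On $H_{2\nu}$ all $n$ residues are sphere averages,
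so
\begin{equation}\label{close}
\Lambda(\mu)=\int_0^1\!\ud\lambda\;n\lambda^{n-1}\,
\cC_{k_1}\cdots\cC_{k_n}\big[\bar u\,\Gamma H_{2\nu}(p-Q;\lambda)\,\Gamma u\big]
+\text{analytic}.
\end{equation}

On the spheres, $s=(p-Q)^2$ is the squared Euclidean length of a sum of one
vector of length $M$ and $n$ vectors of length $m$. It fills the interval from
$(M-nm)^2$ to $(M+nm)^2$, whose ends are $z=\mp n+\frac12(n^2-1)\mu$. The lower
end stays inside $D_{2\nu}$ for $\mu\leq\mu_*$ (Appendix~\ref{app:ineq}). The
distance $\xi_0$ from the upper end to $z_{2\nu}$ is positive for $\mu<\mu_*$,
and has a simple zero at $\mu_*$ by Eq.~(\ref{mustar}).

The upper end is reached only when all the vectors are aligned, and this maximum
is nondegenerate. In Morse coordinates around it, the leading singular part of
Eq.~(\ref{close}) is proportional to
\begin{equation}
(M\pm E)\int\ud^{3n}y\;\phi_{2\nu}(\xi_0+y^2),
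\end{equation}
with the upper sign for $\Gamma=1$. The prefactor is nonzero because $E>M$. For
large $l$, the $l$th derivative of $\Lambda$ therefore diverges like
$\xi_0^{3n/2+2\nu-3-l}$, and the other terms in (b) diverge more weakly. Thus
$\Lambda$ is analytic on $[0,\mu_*)$ and singular at $\mu_*$, which gives
\begin{equation}\label{bound}
\rho_L\leq M\mu_*<\frac{M}{2\nu n}.
\end{equation}

Two cases are of interest.
\begin{enumerate}
\item For $\nu=1$, Eq.~(\ref{mustar}) is $(M+nm)^2=2M^2+2m^2$, so
$1/\mu_*=n+\sqrt{2n^2-2}$. The choice $n=3$ is a six-loop graph with four $c_1$
vertices and a branch point $(1-7\mu)^{7/2}$.
\item For $L\geq13$ take $\nu=\lfloor(L-5)/8\rfloor$ and $n=L+1-4\nu$. Then
$6\leq L+1-8\nu\leq13$, so Eq.~(\ref{adm}) holds. The identity
$16\nu n=(L+1)^2-(L+1-8\nu)^2$ gives Eq.~(\ref{res3}).
\end{enumerate}

\section{Proton properties at $L$ loops}
\label{sec:full}

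A singularity of one graph could cancel in the sum over graphs. To exclude this,
the dependence on the LECs will be used.

Let $\chi=m^2(1+\varrho\tau^3)$, with $\varrho=(m_u-m_d)/(m_u+m_d)\neq0$ held
fixed. The three pions have the same mass $m$ at leading order. With the usual
building blocks $\chi_\pm$, flavor traces $\langle\chi_\pm\rangle$, and traceless
parts $\tilde\chi_\pm$, define
\begin{equation}
\Pi_\pm=\tfrac12\varrho\langle\chi_+\rangle\pm\tilde\chi_+
=2\varrho m^2(1\pm\tau^3)+\mathcal O(\pi^2).
\end{equation}
To first order in the pion field, $i\tilde\chi_-\propto\vec\pi\cdot\vec\tau$ and
$i\langle\chi_-\rangle\propto\varrho\pi^0$. The general chiral Lagrangian
therefore contains the operators
\begin{subequations}
\begin{align}
O_n&=\bar N\Gamma\,\Pi_+\,i\tilde\chi_-\,\Pi_-N\,\big(i\langle\chi_-\rangle\big)^n
+\text{h.c.}\ \propto\ \bar\psi_{\rm p}\Gamma\psi_{\rm n}\,\pi^+(\pi^0)^n
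+\text{h.c.}+\dots,\\
O'&=\bar N\,\Pi_-\,i\tilde\chi_-\,\Pi_+\,i\tilde\chi_-\,\Pi_-N
\ \propto\ \bar\psi_{\rm n}\psi_{\rm n}\,\pi^+\pi^-+\dots,
\end{align}
\end{subequations}
where the dots stand for terms with more pions. Call their LECs $C_n$ and $C'$.

Take any finite list of operators that includes $O'$ and the $O_n$ with $n\leq L$.
Sum all $L$-loop contributions with at most a given number, not less than $L$, of
higher-order vertices. Then $f_L$ is a polynomial in the LECs, and the
coefficient of each monomial is a series in $m$. Suppose that one of these series
has radius at most $\rho$. The LEC values for which $f_L$ has a larger radius
must then lie in a proper algebraic subset. Otherwise finitely many such values
would determine every coefficient by linear interpolation, and all coefficients
would have a larger radius. The word \emph{generic} means outside this subset.

Consider the monomial $C_n^2C'^{\,2\nu}$ in the proton mass at $L=n+2\nu+1$ loops.
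The displayed terms of the operators already use up all $L$ loops. Any further
pion legs, leading-order vertices, or self-energy factors from the pole equation
would add to them. Since $O'$ acts only on the neutron, its vertices lie between
the two $O_n$ vertices. The neutral pions form a bundle of $n,n-2,\dots$ lines,
multiplied by constant tadpoles. The $2\nu+1$ charged lines form a self-energy
subgraph under the bundle, and every pattern of charge flow occurs with the same
weight.

For $\nu=1$, number the vertices $1$ to $4$ along the nucleon line. There are six
patterns.
\begin{enumerate}
\item The flow $1\to3\to2\to4$ is $G_2$.
\item The flow $1\to2\to3\to4$ gives $T_1^3$. The flows $1\to2\to4$, $1\to3\to4$,
and $1\to4$, with tadpoles on the unused vertices, give products of $T_1$ and its
derivatives with respect to $M$. By Eq.~(\ref{T1}), these four are holomorphic on
$\bar D_2$ outside the threshold cut.
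\item The flow $1\to4$ with a closed loop $2\to3\to2$ consists of three nested
pion lines. By rules (ii) and (iii), each line adds to $H$ at most a pole at
$s=0$, and averages the previous $H$ over a sphere of radius $m$. Multiplication
by $S$ creates no new singularity of $H$. The final $H$ is thus holomorphic for
$|W|>2m$, which includes $\bar D_2$, and the $t_l$ are regular.
\end{enumerate}
In Eq.~(\ref{close}), the last five patterns give functions analytic at $\mu_*$.
So does $G_2$ under a bundle of fewer than $n$ lines. Exactly one singular term
remains, which proves Eq.~(\ref{res1}).

For any fixed $\nu$, Appendix~\ref{app:gen} shows that the sum over all patterns
has property (b) at level $2\nu$, and property (a) along the real interval,
provided $\mu$ is small enough. This is all that Sec.~\ref{sec:bundle} uses.
Since $\mu_*<1/(2\nu n)$, the proviso is met for large $n$. Hence
\begin{equation}
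\rho_L<\frac{M}{2\nu(L-2\nu-1)}
\end{equation}
for all sufficiently large $L$. As $\nu$ is arbitrary, Eq.~(\ref{res2}) follows.

For the AMM and the polarizability, add to the list the operators obtained by
inserting $\sigma^{\alpha\beta}F_{\alpha\beta}$ or
$F_{\alpha\beta}F^{\alpha\beta}$ in $O_n$, with $F_{\alpha\beta}$ the isoscalar
electromagnetic field strength. Replace one factor $C_n$ in the monomial by the
new LEC. The external photons must attach to the new vertex, where a constant
field is simply an overall factor. The two placements of that vertex give equal
contributions. The same function $\Lambda(\mu)$ results, and with it the same
bounds.

\section{Conclusion: when the heavy-baryon series diverges}
\label{sec:conc}

From six loops onward, the physical pion mass generically lies outside the disk
of convergence of the heavy-baryon expansion. Adding further $1/M$ corrections
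then cannot recover the covariant result. The bound is the same for the mass, the
AMM, and the polarizability, so a positive power index gives no protection.

The origin of this failure is explicit. Crossed loops bring the singularity at
$s=0$ to within about $M/2\nu$ of the mass shell in $W$, and a bundle of $n$
pions reaches a distance $nm$ from it. The two effects multiply, which explains
the factor $L^2$ in Eq.~(\ref{res3}). The covariant graphs are smooth at these
points, because the nucleon lies below all thresholds for every $m>0$. The
singularities appear only when the powers of $\log m$ are separated.

The results have definite limits. They are upper bounds on the radius. The
quadratic law has been proved for individual graphs, and only the weaker
Eq.~(\ref{res2}) for their sum. The argument against cancellations uses
isospin-violating operators of high order, so it does not cover the sum of graphs
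in the isospin limit or from the leading Lagrangian alone. The divergent terms
may also be numerically very small at the orders used in practice. Their size,
and the exact radius for the complete amplitude, remain to be determined.

\appendix

\section{Inequalities for the disks}
\label{app:ineq}

The left-hand side of Eq.~(\ref{mustar}) decreases from infinity as $\mu$ grows,
and the right-hand side increases. At $\mu=1/(2\nu n)$, the bound
$\coth\theta<1/\theta+\theta/3$ gives
$\zeta_{2\nu}<n+\nu\mu\leq n+\frac12(n^2-1)\mu$. Hence
$\mu_*<1/(2\nu n)\leq\frac14$. In what follows $\mu\leq\mu_*$, so that
$\zeta_{2\nu}>n\geq2$.

All the disks $\bar D_{j+1}$ lie in $\bar D_2$, whose diameter runs from
$s=M^2(1-\mu^2)^2/(3+\mu^2)$ to $2M^2(1+\mu^2)$. There
$0.53M<|W|<1.46M$, and so $|W|>2m$ and
$|E|\leq\frac12(|W|+M^2/|W|)<1.21M$. With one pole and one sphere, the argument
of $H_j$ has
\begin{equation}
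|z|=\frac{|P_1\cdot b|}{Mm}\leq\frac{\sqrt{|E|^2+|q|^2}}{M}
\leq\frac{\sqrt{2|E|^2+M^2}}{M}<2<\zeta_{j+1}.
\end{equation}

With two spheres, $|u-s|\leq4m|W|+4m^2$, and $|W|\leq M(1+\mu\zeta_{j+1})$ on
$\bar D_{j+1}$. Set $x=\mu\zeta_{j+2}$. The addition formula for $\coth$ gives
\begin{equation}
1+\mu\zeta_{j+1}=\frac{1-\mu^2}{1-x},\qquad
\zeta_{j+1}-\zeta_{j+2}=\frac{x^2-\mu^2}{\mu(1-x)} .
\end{equation}
By the first relation, $z$ shifts by less than $2(1+\mu)/(1-x)$. The second is
the distance from $\bar D_{j+1}$ to the boundary of $D_j$. It therefore suffices
that $x^2\geq2\mu+3\mu^2$. Concavity of $\tanh$ gives
$x\geq1/(j+2)\geq1/(2\nu+1)$, while for $n\geq4\nu+6$,
\begin{equation}
2\mu+3\mu^2<\frac{1}{\nu n-1}\leq\frac1{(2\nu+1)^2}.
\end{equation}

Finally, let $Z=n+\frac12(n^2-1)\mu\leq\zeta_{2\nu}$. Then
\begin{equation}
\zeta_{2\nu+1}\geq\frac{Z+\mu}{1+\mu Z}
=Z-\mu(n^2-1)\,\frac{1+n\mu+\frac14(n^2-1)\mu^2}{1+n\mu+\frac12(n^2-1)\mu^2}
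>n-\tfrac12(n^2-1)\mu .
\end{equation}
This places $s=(M-nm)^2$ inside $D_{2\nu}$.

\section{General graphs near the chiral limit}
\label{app:gen}

Let $\gamma$ be a one-particle irreducible graph of the type considered in
Sec.~\ref{sec:log}, with $N$ pions and with arbitrary momenta injected at its
vertices. Let $V_\gamma$ be its averaged residue when all $N$ pions are harder
than the external scales. Singling out the softest pion gives
\begin{equation}\label{V}
V_\gamma=\frac1N\sum_{i=1}^N
\cR_{k_i}\big[V_{\gamma_1}S\,V_{\gamma_2}S\cdots V_{\gamma_r}\big].
\end{equation}
The $\gamma_1,\dots,\gamma_r$ are the irreducible pieces left by deleting line
$i$, and $V=1$ for a bare vertex. Taking a small circle as the contour shows
inductively that $V_\gamma$ is holomorphic for small $m$, small injected momenta,
and small virtuality.

Call a real configuration with $m=0$ \emph{standard} if zero, one, or two null
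momenta are injected, and at least that many of the two nucleon legs are on
shell. The nucleon momenta point forward in time. In the first two cases its
invariant is the squared momentum $s$ of the unconstrained leg. In the third its
invariants are the Mandelstam variables $s$ and $u$. Define
\begin{equation}
J_N=\Big(\frac{N-1}{N+1}M^2,\ \frac{N+2}{N}M^2\Big),\qquad J_0=(0,\infty).
\end{equation}
These are the real diameters of the disks $D_N$ at $m=0$. Then $V_\gamma$ is
holomorphic, in $m$ and in all momenta, near every standard configuration whose
invariants lie in $J_N$. If nothing is injected, $s\in J_{N-1}$ suffices.

The proof is by induction on $N$. If an invariant is close to $M^2$, the
configuration lies in the small region already covered. Otherwise, fix the
direction of $k_i$. Each explicit propagator in Eq.~(\ref{V}) has its pole either
near $\omega=0$ or, if it is off shell at $k_i=0$, near one real nonzero value of
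$\omega$. Only one invariant occurs in the latter role, say $s$. The contour thus
splits into two small circles.

On the circle around zero, the pieces are near standard configurations with
unchanged or on-shell invariants. On the other circle, $k_i$ acts as a new null
momentum, and the nucleon line that goes on shell separates the injected momenta
if there are two. Each piece is again near a standard configuration. Its
invariants equal $M^2$ or $s$, or lie between $A(s)$ and $B(s)$. The last case
does not occur if nothing was injected. The pieces have at most $N-1$ pions, and
$A$ and $B$ map $J_N$ into $J_{N-1}$ for $N\geq2$. For $N=1$ the pieces are bare
vertices and only $s>0$ is needed. This completes the induction.

Now take the charged subgraphs of Sec.~\ref{sec:full}, with $N=2\nu+1$. Their
$T$ equals $(1-\lambda)^NV_\gamma$ plus terms in which some pions are averaged
over spheres and the rest form smaller pieces. For small $\mu$, the splitting in
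Eq.~(\ref{split}) can be made on a fixed small circle around $s=M^2$, so the
$t_l$ are regular.

The closure of $J_j$ lies in $J_{j-1}$ for $j\geq2$. Hence every term is
holomorphic near the closure of $J_{2\nu}$, outside that circle, unless it uses
up the range allowed above at every step of Eq.~(\ref{V}). This requires each
step to take the nonzero pole and to leave one piece that contains all the
remaining pions, until Eq.~(\ref{one}) is reached. From the third step on, the
pole must lie in the invariant crossed to that of the preceding step. Since inner
vertices have two pion legs, the rest of the graph at each step is a single bare
vertex. Such terms exist, and are built by adding one vertex at a time in
alternating channels.

These terms can be evaluated with exact kinematics at $m\neq0$. The outermost
pole only averages over an overall direction. Each of the other $2\nu-1$ steps
multiplies by $(q/2W)(\sP_1+M)$ and averages over $u$ between $A(s)$ and $B(s)$.
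As in Sec.~\ref{sec:cross}, they carry the pole at $z_1$ to a singularity
$\phi_{2\nu}$ at $z_{2\nu}$, and they create none earlier outside the threshold
cut. The scalar factor that multiplies $\phi_{2\nu}$ depends only on the points
$z_j$, so it is common to all these terms.

It remains to compare their Dirac factors. At the endpoints all momenta lie in
one time-space plane. The factor is the product of the matrices $\sP+M$ along the
nucleon line, with the innermost one replaced by $\sP_2$, where $P_2$ is null.
For on-shell momenta in such a plane, $\bar u(P')u(P)$ is a positive multiple of
the unit spin matrix. The same holds for
$\bar u(P_1)\sP_2u(P_1)=2P_1\cdot P_2$. The last endpoint is the forward one, so
each term gives a positive multiple of $M+E\gamma^0$. The terms therefore add,
and their sum has property (b), with the label factor $(1-\lambda)^{2\nu+1}$.

\end{document}
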